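\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lm}{\lambda/\mu}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\HG}{HG}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\RPP}{RPP}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\title[Hillman--Grassl on all skew shapes]{The Hillman--Grassl correspondence on all skew shapes, and hook formulas for flat and cylindric tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naruse's formula counts standard tableaux of skew shape by a sum over excited diagrams. Morales, Pak and Panova found a $q$-analogue for semistandard tableaux and deduced, using an algebraic identity, that the Hillman--Grassl map realizes it. Morales, Panova and Park asked for a combinatorial proof and gave one for border strips. We give one for every skew shape, and we determine the Hillman--Grassl image for any choice of strict or weak inequalities between consecutive rows and columns. We also find all fillings with respect to which the map is additive. We then show that an arbitrary pattern of strict and weak inequalities on a skew shape has a multivariate hook formula if and only if it is flat, a condition on $2\times2$ blocks. Our bijection extends to $d$-complete posets and to the cylinder, where it proves the hook formula conjectured by Suzuki and Toyosawa.
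\end{abstract}

\maketitle

\section{Introduction}

The hook-length formula of Frame, Robinson and Thrall \cite{FRT} counts the standard Young tableaux of a straight shape by a product. For the number $f^{\lm}$ of standard tableaux of a skew shape, Naruse replaced the product by a positive sum. We identify a partition with its diagram and write $h(u)$ for the hook length of a cell $u$ in $\lambda$. The set $\E(\lm)$ of \emph{excited diagrams} consists of the subsets of $\lambda$ obtained from $\mu$ by certain diagonal slides (see Section~\ref{sec:excited}).

\begin{theorem}[Naruse \cite{Nar}, see \cite{MPP}]
If $\lm$ has $n$ cells, then
\begin{equation}\label{eq:nhlf}\tag{NHLF}
f^{\lm}=n!\sum_{D\in\E(\lm)}\ \prod_{u\in\lambda\setminus D}\frac1{h(u)}.
\end{equation}
\end{theorem}

Konvalinka \cite{Kon} proved an equivalent recursion bijectively. Naruse and Okada \cite{NO} extended the formula to reverse plane partitions on $d$-complete posets by means of equivariant $K$-theory.

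Our starting point is a $q$-analogue for semistandard tableaux (SSYT). Entries will lie in $\N=\{0,1,2,\dots\}$. Filling $\mu$ with zeros turns a skew tableau into a reverse plane partition of shape $\lambda$, to which the Hillman--Grassl map $\HG$ applies. Each excited diagram $D$ comes with a set $\Br(D)\subseteq\lambda\setminus D$, its \emph{broken diagonals}.

\begin{theorem}[{Morales--Pak--Panova \cite[Thm.~7.7]{MPP}}]\label{thm:MPP}
The map $\HG$ is a bijection from $\SSYT(\lm)$ to the set of nonnegative arrays that, for some $D\in\E(\lm)$, vanish on $D$ and are positive on $\Br(D)$. Correspondingly,
\begin{equation}\label{eq:qnhlf}
\sum_{T\in\SSYT(\lm)}q^{|T|}=\sum_{D\in\E(\lm)}\frac{\prod_{u\in\Br(D)}q^{h(u)}}{\prod_{u\in\lambda\setminus D}(1-q^{h(u)})}.
\end{equation}
\end{theorem}

In \cite{MPP} the identity is proved first, algebraically, and is then used to conclude that the map is a bijection. Morales, Panova and Park \cite{MPaPa} posed the problem of removing this step. They solved it for border strips, and they described the \emph{minimal} tableaux, which $\HG$ sends to the indicator arrays of the sets $\Br(D)$. Shapes made of two border strips and thick zigzags are the next open cases they name.

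\subsection{The Hillman--Grassl map on all skew shapes}

We solve the problem for every skew shape by proving a stronger statement. Let $a=(a_1,a_2,\dots)$ and $b=(b_1,b_2,\dots)$ be sequences of zeros and ones. Let $\Tab_{a,b}(\lm)$ be the set of fillings $T:\lm\to\N$ such that
\[
T(i+1,j)\ge T(i,j)+a_i,\qquad T(i,j+1)\ge T(i,j)+b_j
\]
whenever both cells lie in $\lm$.

Fix $D\in\E(\lm)$. For $u\in\lambda$, let $r(u)$ be the number of cells of $\lambda\setminus D$ that lie on the diagonal of $u$ and weakly northwest of $u$. Put $r(u)=0$ for $u\notin\lambda$. Define an array $A_D$ that vanishes on $D$ and, for $(i,j)\in\lambda\setminus D$ with $r=r(i,j)$, is given by
\begin{equation}\label{eq:AD}
A_D(i,j)=\begin{cases}
1&\text{if } r(i-1,j)=r=r(i,j-1),\\
a_{i-r}&\text{if } r(i-1,j)=r\ne r(i,j-1),\\
b_{j-r}&\text{if } r(i-1,j)\ne r=r(i,j-1),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
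We write $\N^{S}$ for the nonnegative integer arrays supported in $S$.

\begin{theorem}\label{thm:HG}
For every skew shape $\lm$ and all $a,b$, the Hillman--Grassl map restricts to a bijection
\[
\HG:\Tab_{a,b}(\lm)\longrightarrow\bigsqcup_{D\in\E(\lm)}\bigl(A_D+\N^{\lambda\setminus D}\bigr).
\]
For $a\equiv1$ and $b\equiv0$, the array $A_D$ is the indicator of $\Br(D)$.
\end{theorem}

The proof works directly from the lattice path definition of $\HG$ and uses no generating function identity. The case $a\equiv1$, $b\equiv0$ is Theorem~\ref{thm:MPP}. The image for $a\equiv b\equiv0$ was also found in \cite{MPP}, in terms of pleasant diagrams.

It is shown in \cite{MPaPa} that $\HG(\pi+\varphi)=\HG(\pi)+\HG(\varphi)$ for all $\pi$ when $\varphi(i,j)=i-1$. We find every $\varphi$ with this property.

\begin{theorem}\label{thm:add}
For $\varphi\in\RPP(\lambda)$ the following are equivalent:
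\begin{enumerate}
\item[(a)] $\HG(\pi+\varphi)=\HG(\pi)+\HG(\varphi)$ for all $\pi\in\RPP(\lambda)$;
\item[(b)] $\varphi(i,j)=f(i)+g(j)$ for some functions $f,g$;
\item[(c)] $\HG(\varphi)$ is constant on each diagonal.
\end{enumerate}
\end{theorem}

\subsection{Which inequalities admit a hook formula}

More generally, one can choose a strict or a weak inequality for each pair of adjacent cells separately, as in Stanley's theory of $(P,\omega)$-partitions. We call such a choice $\epsilon$ a \emph{pattern}. It is \emph{flat} if, in each $2\times2$ block of $\lm$, the two routes from the northwest cell to the southeast cell contain equally many strict inequalities. Let $c(i,j)=j-i$ and
\[
G_\epsilon(\z)=\sum_T\prod_{u\in\lm}z_{c(u)}^{T(u)},
\]
where $T$ runs over the fillings that obey $\epsilon$. Let $\z^{H(u)}$ be the product of $z_{c(v)}$ over the cells $v$ in the hook of $u$.

\begin{theorem}\label{thm:flat}
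For a pattern $\epsilon$ on a skew Young diagram $\lm$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\epsilon$ is flat;
\item[(b)] there are monomials $M_D$ such that
\[
G_\epsilon(\z)=\sum_{D\in\E(\lm)}\frac{M_D}{\prod_{u\in\lambda\setminus D}(1-\z^{H(u)})};
\]
\item[(c)] $G_\epsilon(\z)\prod_{u\in\lambda}(1-\z^{H(u)})$ is a polynomial.
\end{enumerate}
The implication $(a)\Rightarrow(b)$ holds for skew shapes in every $d$-complete poset, and in particular for shifted skew shapes.
\end{theorem}

The proof of $(a)\Rightarrow(b)$ is bijective and gives the monomials explicitly (Theorem~\ref{thm:bij}). For the pattern with no strict inequalities, a formula of this form is the main theorem of \cite{NO}.

\subsection{Cylindric skew shapes}

Fix $d,\ell\ge1$. The coordinatewise order on $\Z^2$ induces an order on the cylinder $\Z^2/\Z(d,-\ell)$, and a \emph{cylindric diagram} is a nonempty proper order ideal. Hook lengths are measured in its preimage in $\Z^2$. For cylindric diagrams $\mu\subseteq\lambda$ the shape $\lm$ is finite, but it can have infinitely many excited diagrams. Suzuki and Toyosawa \cite[Conj.~5.5]{ST} conjectured that \eqref{eq:nhlf} still counts its linear extensions. They proved this for bars and hooks and checked it for $n\le4$.

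\begin{theorem}\label{thm:cyl}
Formula \eqref{eq:nhlf} holds for every cylindric skew shape. If $d,\ell\ge2$, then \eqref{eq:qnhlf} holds for cylindric semistandard tableaux, with
\[
\Br(D)=\{(i,j)\in\lambda\setminus D: r(i-1,j)=r(i,j)\}.
\]
\end{theorem}

\subsection{Relation with local rules}

All of these results come from one step that removes a corner of $\lambda$ and rewrites one diagonal. For straight shapes this is a familiar way to build RSK \cite{Pak,Hop}. It has been carried over to minuscule and $d$-complete posets \cite{GPT,NVW} and to cylindric plane partitions \cite{Lan}.

On straight Young diagrams our step is a form of the local rule for column insertion \cite{vL,Kra}, whose link with $\HG$ goes back to Gansner \cite{Gan}. We write it both as a box-ball carrier \cite{TM} (compare \cite{IMSS}) and as a tropical Dodgson rule (compare \cite{DK}). What we add is a version that allows strict inequalities and an arbitrary inner shape $\mu$, and that branches exactly as excited diagrams do. The closest earlier branching we know of is in Dobner's $d$-RSK rule \cite{Dob} for partitions of bounded length, where either the array entry or the last part must vanish.

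\section*{Outline}
Section~\ref{sec:back} fixes the setting and gives a recursion for excited diagrams. Section~\ref{sec:bij} constructs the bijection for flat patterns. In Section~\ref{sec:HG} we identify it with $\HG$ and prove Theorem~\ref{thm:HG}. Sections~\ref{sec:add}, \ref{sec:nec} and~\ref{sec:cyl} prove Theorems~\ref{thm:add}, \ref{thm:flat} and~\ref{thm:cyl}. Section~\ref{sec:final} contains final remarks.

\section{Background}\label{sec:back}

\subsection{Heaps}

We use a setting that covers all our shapes at once. Fix a finite set $I$ of colors and integers $m_{ij}\ge0$, with $m_{ii}=0$ and with $m_{ij}>0$ exactly when $m_{ji}>0$. Colors with $m_{ij}>0$ are \emph{adjacent}. Let $\lambda$ be a poset with a coloring $c:\lambda\to I$; we call its elements cells. An \emph{$i$-neighbor} is a cell $y$ whose color is adjacent to $i$. It is always counted with multiplicity $m_{i,c(y)}$. We call $\lambda$ a \emph{heap} if:
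\begin{enumerate}
\item[(H0)] each cell is smaller than only finitely many cells;
\item[(H1)] cells of equal or adjacent colors are comparable, and the two cells in a cover relation have adjacent colors;
\item[(H2)] exactly two $i$-neighbors lie between any two consecutive cells of color $i$;
\item[(H3)] if there is a least cell of color $i$, at most one $i$-neighbor is smaller than it.
\end{enumerate}
Order ideals of heaps are heaps. A \emph{skew shape} $\lm$ is given by an order ideal $\mu$ with finite complement in $\lambda$. The cells of this complement are \emph{free}.

\begin{example}
A Young diagram is a heap with least cell $(1,1)$. The color is the content, and $m_{ij}$ is $1$ if $|i-j|=1$ and $0$ otherwise.

A cylindric diagram is a heap colored by content modulo $N=d+\ell$. Here $m_{ij}$ is the number of signs for which $j\equiv i\pm1$. In both examples the two neighbors between $(i,j)$ and $(i+1,j+1)$ are $(i,j+1)$ and $(i+1,j)$.

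A $d$-complete poset with its order reversed is a heap for Proctor's coloring \cite{Pro,Ste}; see \cite[\S2]{NO}. Axiom (H1) consists of properties (C4) and (C5) there. The poset comes from a $\Lambda$-minuscule Weyl group element with $\Lambda$ dominant. This says that, for a cell of color $i$, the number of smaller $i$-neighbors minus twice the number of smaller cells of color $i$ equals $1-\langle\alpha_i^\vee,\Lambda\rangle\le1$. Axioms (H2) and (H3) follow.
\end{example}

Let $x^-<x$ be consecutive cells of one color. By (H1) and (H2), the two neighbors between them can be named $y,y'$ so that $x^-\lessdot y$ and $y'\lessdot x$. There are two possibilities. If $y,y'$ are incomparable, they are exactly the upper covers of $x^-$ and exactly the lower covers of $x$, and we call the four cells a \emph{diamond}. Otherwise $y\le y'$, the only upper cover of $x^-$ is $y$, and the only lower cover of $x$ is $y'$. The diamonds of a Young diagram are its $2\times2$ blocks.

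\subsection{Hooks}\label{sec:hooks}

Let $(e_i)$ be the standard basis of $\Z^I$, and put
\[
s_i(v)=v+\Bigl(\sum_jm_{ij}v_j-2v_i\Bigr)e_i .
\]
A \emph{removal order} is an enumeration $u_1,u_2,\dots$ of $\lambda$ such that every $\lambda^{(k)}=\lambda\setminus\{u_1,\dots,u_k\}$ is an order ideal. Set
\[
w_k=s_{c(u_1)}\cdots s_{c(u_k)},\qquad H(u_k)=w_{k-1}e_{c(u_k)}.
\]
The vector $H(u)$ does not depend on the removal order, since incomparable cells give commuting reflections. For $d$-complete posets, $\z^{H(u)}$ is the usual hook monomial \cite[\S2.2]{NO}.

For Young and cylindric diagrams, $H(u)$ counts the cells of each color in the hook of $u$. To see this, follow the boundary path of $\lambda$ from southwest to northeast, and let \emph{edge $c$} be its edge between diagonals $c$ and $c+1$. The hook of $u$ has one cell on each diagonal between the edge that ends its column and the edge that ends its row. Removing a corner of content $c$ interchanges edges $c-1$ and $c$, and this acts on such intervals as $s_c$. The claim follows by induction.

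\subsection{Patterns and tableaux}

A \emph{pattern} on $\lm$ assigns a number $\epsilon(u,v)\in\{0,1\}$ to each cover $u\lessdot v$ of free cells. Let $\Tab_\epsilon(\lm)$ be the set of $T:\lm\to\N$ with $T(v)\ge T(u)+\epsilon(u,v)$ for all such covers. Put
\[
\tr T=\sum_uT(u)e_{c(u)},\qquad G_\epsilon(\z)=\sum_{T\in\Tab_\epsilon(\lm)}\z^{\tr T}.
\]
The pattern is \emph{flat} if every diamond of free cells satisfies
\[
\epsilon(x^-,y)+\epsilon(y,x)=\epsilon(x^-,y')+\epsilon(y',x).
\]

A flat pattern extends to a flat pattern on all of $\lambda$. Indeed, go through the cells of $\mu$ in a removal order. At the bottom $x^-$ of a diamond put $\epsilon(x^-,y)=\epsilon(y',x)$ and $\epsilon(x^-,y')=\epsilon(y,x)$. At any other cell give the upward covers the value $0$. For a flat pattern on $\lambda$ and a cell $x$ that has a predecessor $x^-$, define
\[
\kappa(x)=\epsilon(y',x)-\epsilon(x^-,y).
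\]
In a diamond this is symmetric in $y,y'$ by flatness. The patterns of Theorem~\ref{thm:HG} are defined on all of $\lambda$, are flat, and have $\kappa\equiv0$.

We will use the standard expansion by level sets. Write $\z^F=\prod_{u\in F}z_{c(u)}$. For any pattern on a nonempty shape $P=\lm$,
\begin{equation}\label{eq:chains}
G_\epsilon(\z)=\sum_{\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k=P}\ \frac1{1-\z^P}\prod_{j=1}^{k-1}\frac{\z^{F_j}}{1-\z^{F_j}}.
\end{equation}
The sum is over the chains of order filters in which no level $F_j\setminus F_{j-1}$ contains both ends of a strict cover. The factor $1/(1-\z^P)$ records the smallest entry. The chains with $k=|P|$ always occur, and they correspond to the linear extensions of $P$.

\subsection{Excited diagrams}\label{sec:excited}

An \emph{excited move} on $D\subseteq\lambda$ replaces a cell $x^-\in D$ by $x$, provided that $x,y,y'\in\lambda\setminus D$. The set $\E(\lm)$ consists of the diagrams obtained from $\mu$ by finitely many moves \cite{IN,NO,ST}. The complement of such a diagram has as many cells of each color as $\lm$.

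For Young diagrams, the broken diagonals are defined recursively \cite[Def.~7.3]{MPP}. The set $\Br(\mu)$ consists of the cells of $\lm$ with content $\mu_k-k$ for some $k\ge1$. The move $(i,j)\to(i+1,j+1)$ replaces $(i+1,j+1)$ by $(i+1,j)$ in $\Br(D)$.

We need the following recursion for infinite heaps too, so we include a proof. We abbreviate $\lambda\setminus\{x\}$ to $\lambda-x$.

\begin{lemma}\label{lem:exc}
Let $x$ be a maximal cell of $\lambda$. Then $\E(\lm)$ is the disjoint union of
\begin{enumerate}
\item[(out)] $\E((\lambda-x)/\mu)$, present if $x\notin\mu$;
\item[(in)] $\{D\cup\{x\}:D\in\E((\lambda-x)/(\mu-x'))\}$, present if $\mu$ has a maximal cell $x'$ of color $c(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a color-preserving map $f:\mu\to\lambda$ an \emph{embedding} if it has two properties. First, $f(v)\ge v$, with equality for all but finitely many $v$. Second, $f(v)<f(w)$ whenever $v<w$ have equal or adjacent colors. We claim that the excited diagrams are the images of the embeddings.

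The identity is an embedding, and a move preserves both properties, since the moving cell passes no cell of $D$ of equal or adjacent color. Conversely, let $f$ be an embedding other than the identity. Take $v$ minimal with $f(v)>v$ and put $u=f(v)$, so that $v\le u^-$. Suppose that $f(w)<u$ has color equal or adjacent to $c(u)$. Then $w<v$, and so $f(w)=w<u^-$. Hence resetting $f(v)=u^-$ gives an embedding, from whose image $f(\mu)$ arises by one move. The claim follows by induction on the total displacement.

An embedding that avoids $x$ is an embedding into $\lambda-x$, and this requires $x\notin\mu$. If $f(x')=x$, then $x'$ is maximal in $\mu$, since an upper cover of $x'$ in $\mu$ would be sent to a cell larger than $x$. Then $f$ restricts to an embedding of $\mu-x'$ into $\lambda-x$. Conversely, each such embedding extends by $f(x')=x$, by (H1) and the maximality of $x'$ and $x$.
\end{proof}

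\subsection{The Hillman--Grassl correspondence}

Let $\pi\ne0$ be a reverse plane partition of a Young diagram $\lambda$. Its \emph{first path} starts at the bottom of the leftmost nonzero column. It steps north if the entry there equals the current entry, and east otherwise. It ends when an east step would leave $\lambda$. Subtract $1$ along this path, and record the cell in the row where it ends and the column where it starts. Repeat until all entries vanish. The array $\HG(\pi)$ counts how often each cell was recorded.

The map $\HG:\RPP(\lambda)\to\N^\lambda$ is a bijection \cite{HG}. The next fact is used only in Section~\ref{sec:add}.

\begin{theorem}[\cite{HG}, see also \cite{Gan}]\label{thm:lpp}
If $(i,j)$ is the last cell of $\lambda$ on its diagonal, then $\pi(i,j)$ is the largest sum of $\HG(\pi)$ along a path with north and east steps from $(i,1)$ to $(1,j)$.
\end{theorem}

\section{A bijection for flat patterns}\label{sec:bij}

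In this section we show that tableaux satisfy the recursion of Lemma~\ref{lem:exc}. Throughout, $\epsilon$ is a flat pattern on a heap $\lambda$.

\subsection{Removing one corner}

Let $x$ be a maximal cell of $\lambda$, of color $i$. Let $x_1>\dots>x_r$ be the free cells of color $i$, so that $x_1=x$ unless $r=0$. For $r\ge1$, let $t$ be the number of free $i$-neighbors smaller than $x_r$. By (H2) and (H3) we have $t\le2$.
\begin{itemize}
\item If $t=0$, then $x_r$ is minimal in $\lm$.
\item If $t=1$, then this neighbor $y$ is the only free lower cover of $x_r$.
\item If $t=2$, then $x_{r+1}:=x_r^-$ exists and is maximal in $\mu$.
\end{itemize}
Conversely, $\mu$ has a maximal cell of color $i$ only if $r=0$ or $t=2$. Put $K_s=\kappa(x_1)+\dots+\kappa(x_s)$, with $K_0=0$, and
\begin{equation}\label{eq:K}
K^+=\begin{cases}K_{r-1}&\text{if }t=0,\\ K_{r-1}+\epsilon(y,x_r)&\text{if }t=1,\\ K_r+1&\text{if }t=2.\end{cases}
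\end{equation}

\begin{lemma}\label{lem:step}
There is a bijection $T\mapsto(T',A(x))$ from $\Tab_\epsilon(\lm)$ to the disjoint union of
\begin{enumerate}
\item[(out)] $\Tab_\epsilon((\lambda-x)/\mu)\times(K^++\N)$, present if $x\notin\mu$;
\item[(in)] $\Tab_\epsilon((\lambda-x)/(\mu-x'))\times\{K_r\}$, present if $\mu$ has a maximal cell $x'$ of color $i$.
\end{enumerate}
It changes only entries of color $i$, and
\begin{equation}\label{eq:steptrace}
\tr T=s_i(\tr T')+A(x)e_i.
\end{equation}
\end{lemma}

\begin{proof}
If $r=0$, then all cells of color equal or adjacent to $i$ lie in $\mu$, and we take $T'=T$. So let $r\ge1$, and fix the entries whose color is not $i$. Put
\[
L_s=\max_{y\lessdot x_s,\ y\text{ free}}\bigl(T(y)+\epsilon(y,x_s)\bigr),\qquad
U_s=\min_{y\gtrdot x_{s+1}}\bigl(T(y)-\epsilon(x_{s+1},y)\bigr).
\]
Here $L_s$ is defined for $s\le r$, an empty maximum being $0$. The number $U_s$ is defined for $s<r$, and also for $s=r$ if $t=2$.

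Whenever $U_s$ is defined, let $y,y'$ be the two neighbors between $x_{s+1}$ and $x_s$, and put $S_s=T(y)+T(y')$. Then
\begin{equation}\label{eq:LU}
L_s+U_s=S_s+\kappa(x_s).
\end{equation}
This is immediate if $y\le y'$. In a diamond, let $g$ be the common sum of $\epsilon$ along the two sides. Then $U_s$ and $L_s-g$ are the minimum and the maximum of the same two numbers, $T(y)-\epsilon(x_{s+1},y)$ and $T(y')-\epsilon(x_{s+1},y')$. Adding them gives \eqref{eq:LU}.

The conditions on the entries of $T$ of color $i$ are
\[
T(x_1)\ge L_1,\qquad L_s\le T(x_s)\le U_{s-1}\quad(2\le s\le r).
\]
For $T'$ the first condition disappears and the others remain. In case (in) there is the further condition $0\le T'(x_{r+1})\le U_r$. We may assume that $C_s:=U_{s-1}-L_s\ge0$ for $2\le s\le r$, since otherwise neither $T$ nor $T'$ exists.

For $C\ge0$ define a map $R_C$ of $\{0,\dots,C\}\times\N$ to itself by
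\[
R_C(p,k)=(p',\,k+p-p'),\qquad p'=\min(k,\,C-p).
\]
It preserves $p+k$. It swaps $p$ and $k$ if $p+k\le C$, and it replaces $p$ by $C-p$ otherwise. Hence it is an involution. Put $p_s=T(x_s)-L_s$ and $k_1=p_1$. For $s=2,\dots,r$ set
\begin{equation}\label{eq:carrier}
(p'_s,k_s)=R_{C_s}(p_s,k_{s-1}),\qquad T'(x_s)=U_{s-1}-p'_s.
\end{equation}
This is a bijection from the allowed values of $T(x_1),\dots,T(x_r)$ to the allowed values of $T'(x_2),\dots,T'(x_r)$ together with an arbitrary number $k=k_r\in\N$.

If $t\le1$, we are in case (out), and we put $A(x)=K^++k$. If $t=2$, we distinguish:
\begin{itemize}
\item for $k\le U_r$, take case (in), with $T'(x_{r+1})=U_r-k$ and $A(x)=K_r$;
\item for $k>U_r$, take case (out), with $A(x)=K^++k-U_r-1$.
\end{itemize}
Since $T\ge0$ and $\epsilon\le1$, we have $U_r\ge-1$. Therefore every element of both target sets is obtained exactly once.

Equation \eqref{eq:steptrace} says that $A(x)$ is the sum of the entries of color $i$ in $T$ and in $T'$, minus the sum of $T$ over the free $i$-neighbors. From $\sum p_s=\sum p'_s+k$ and \eqref{eq:LU} we get
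\[
\sum_{s=1}^rT(x_s)+\sum_{s=2}^rT'(x_s)-\sum_{s=1}^{r-1}S_s=K_{r-1}+L_r+k.
\]
It remains to subtract the entries of the $t$ free neighbors smaller than $x_r$ and, in case (in), to add $U_r-k$. For $t=0,1,2$ the number $L_r$ equals $0$, $T(y)+\epsilon(y,x_r)$ and $S_r+\kappa(x_r)-U_r$, respectively. In each case the result is the stated value of $A(x)$.
\end{proof}

\subsection{Iterating the step}

Apply Lemma~\ref{lem:step} along a removal order. After $k$ steps we have a tableau $T^{(k)}$ of some shape $\lambda^{(k)}/\mu^{(k)}$, and \eqref{eq:steptrace} gives
\begin{equation}\label{eq:iter}
\tr T=\sum_{j=1}^kA(u_j)H(u_j)+w_k(\tr T^{(k)}).
\end{equation}
By Lemma~\ref{lem:exc}, an excited diagram $D$ determines a possible sequence of cases: take (in) at the cells of $D$ and (out) elsewhere. Along this sequence, $D\cap\lambda^{(k)}\in\E(\lambda^{(k)}/\mu^{(k)})$. Let $A_D(u)$ be the constant attached to the removal of $u$, namely $K_r$ for $u\in D$ and $K^+$ for $u\notin D$. It does not depend on $T$. We check in Section~\ref{sec:HG} that this notation agrees with \eqref{eq:AD}.

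\begin{theorem}\label{thm:bij}
Let $\lambda$ be a finite heap with a flat pattern $\epsilon$. The construction above is a bijection from $\Tab_\epsilon(\lm)$ to the pairs $(D,A)$ with $D\in\E(\lm)$ and $A\in A_D+\N^{\lambda\setminus D}$. It satisfies $\tr T=\sum_uA(u)H(u)$. If $T_D$ denotes the tableau sent to $(D,A_D)$, then
\begin{equation}\label{eq:flatformula}
G_\epsilon(\z)=\sum_{D\in\E(\lm)}\frac{\z^{\tr T_D}}{\prod_{u\in\lambda\setminus D}(1-\z^{H(u)})}.
\end{equation}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:exc} and~\ref{lem:step} have the same two cases, present under the same conditions. So the complete sequences of cases correspond bijectively to the excited diagrams. Composing the bijections of Lemma~\ref{lem:step} gives the first claim. The others follow from \eqref{eq:iter} with $k=|\lambda|$.
\end{proof}

\section{The Hillman--Grassl bijection on all skew shapes}\label{sec:HG}

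In this section $\lambda$ is a Young diagram and $\epsilon$ is the pattern given by $a$ and $b$. We show that the array in Theorem~\ref{thm:bij} is $\HG(T)$.

\subsection{A rule that does not depend on the pattern}

Let $x$ be a corner of $\lambda$, and write $x_s=x-(s-1,s-1)$ for all $s\ge1$. For $\pi\in\RPP(\lambda)$, let $\delta_s$, $\beta_s$ and $\gamma_s$ be its entries at $x_s$, just north of $x_s$, and just west of $x_s$. Entries outside $\lambda$ are $0$. There is a unique sequence $\alpha_1,\alpha_2,\dots$ such that, for all $s\ge1$,
\begin{equation}\label{eq:rule}
\min(X_s,Y_s)=0,\quad\text{where}\quad X_s=\alpha_s-\delta_{s+1},\quad Y_s=\sum_{j=1}^s(\alpha_j+\delta_j-\beta_j-\gamma_j).
\end{equation}
Explicitly, with $Y_0=0$,
\begin{equation}\label{eq:alpha}
\alpha_s=\max(\delta_{s+1},\ \beta_s+\gamma_s-\delta_s-Y_{s-1}).
\end{equation}
Let $\pi'$ be the filling of $\lambda-x$ that has $\alpha_s$ at $x_{s+1}$ and agrees with $\pi$ on the other diagonals. Let $m(\pi)$ be the value of $Y_s$ for large $s$.

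\begin{lemma}\label{lem:same}
Let $\pi$ be a tableau $T\in\Tab_{a,b}(\lm)$ extended by zeros. Then $\pi'$ is $T'$ extended by zeros, and $m(\pi)=A(x)$.
\end{lemma}

\begin{proof}
Let $\alpha_s$ be the entry of $T'$ at $x_{s+1}$, or $0$ if there is none. We verify \eqref{eq:rule}. Since $\kappa\equiv0$, equations \eqref{eq:LU} and \eqref{eq:carrier} give, for $s<r$,
\[
X_s=C_{s+1}-p_{s+1}-p'_{s+1},\qquad Y_s=k_s-p'_{s+1}.
\]
Their minimum is $0$ by the definition of $p'_{s+1}$. For $s\ge r$ we have $X_s=\alpha_s\ge0$, and $Y_s=A(x)\ge0$ by \eqref{eq:steptrace}. The first number vanishes in case (out), and the second vanishes in case (in).
\end{proof}

Taking $\mu=\emptyset$ and $a\equiv b\equiv0$ shows that $\pi'\in\RPP(\lambda-x)$ for every $\pi$. It also shows that $\alpha_s=0$ when $x_{s+1}\notin\lambda$.

The next lemma can be derived from the known relation between $\HG$ and column insertion. We give a direct proof.

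\begin{lemma}\label{lem:local}
The array $\HG(\pi)$ has entry $m(\pi)$ at $x$ and agrees with $\HG(\pi')$ on $\lambda-x$.
\end{lemma}

\begin{proof}
We use induction on $|\pi|$, the case $\pi=0$ being clear. Let $Q$ be the first path of $\pi$, and let $\sigma=\pi-\mathbf 1_Q$. It is enough to show that one of the following holds.
\begin{enumerate}
\item[(I)] $Q=\{x\}$, $\sigma'=\pi'$ and $m(\sigma)=m(\pi)-1$.
\item[(II)] The first path $Q'$ of $\pi'$ records the same cell as $Q$, and $\sigma'=\pi'-\mathbf 1_{Q'}$ and $m(\sigma)=m(\pi)$.
\end{enumerate}

Suppose first that all columns west of $x$ are zero. Then $\alpha\equiv0$, the filling $\pi'$ is the restriction of $\pi$, and $m(\pi)=\delta_1-\beta_1$. The same description applies to $\sigma$. If $\delta_1>\beta_1$, then (I) holds. Otherwise (II) holds with $Q'=Q\setminus\{x\}$.

Now suppose that $Q$ starts in a column west of $x$. The bottom cells of these columns are not on the diagonal of $x$, so $Q'$ starts at the same cell. The two paths agree up to content $c(x)-1$, and (II) is clear if they end before reaching it. So assume that they reach the cell of $\gamma_s$.

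We name cells by their entries. From $\gamma_s$ the path $Q$ goes to $\delta_{s+1}$ if $\delta_{s+1}=\gamma_s$, and to $\delta_s$ otherwise. From $\delta_j$ it goes to $\beta_j$ if $\beta_j=\delta_j$, and to $\beta_{j-1}$ otherwise. The path $Q'$ follows the same rule with $\alpha_{j-1}$ in place of $\delta_j$. An index $0$ means that the path has ended in the row of $x$. Entries on the paths are positive, so these rules remain correct at the border of the diagram.

Using \eqref{eq:alpha}, we follow both paths across the diagonal of $x$. We also note how $X$ and $Y$ change when $1$ is subtracted along $Q$ in $\pi$ and along $Q'$ in $\pi'$.
\begin{enumerate}
\item Let $\delta_{s+1}=\gamma_s$. Then $\alpha_s=\gamma_s$ and $X_s=0$. The paths pass through $\delta_{s+1}$ and $\alpha_s$ to the same $\beta_j$, with $j\in\{s,s+1\}$. The only change is that $Y_s$ increases by $1$ if $j=s$.
\item Let $\delta_{s+1}<\gamma_s$ and $\beta_s<\delta_s$. Then $\alpha_s<\gamma_s$, and $\alpha_{s-1}\ge\delta_s>\beta_s$ if $s>1$. The paths pass through $\delta_s$ and $\alpha_{s-1}$ to $\beta_{s-1}$. Nothing changes.
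\item Let $\delta_{s+1}<\gamma_s$, $\beta_s=\delta_s$ and $Y_{s-1}>0$. Then $\alpha_s<\gamma_s$, and $X_{s-1}=0$ gives $\alpha_{s-1}=\beta_s$. The paths pass through $\delta_s$ and $\alpha_{s-1}$ to $\beta_s$. The only change is that $Y_{s-1}$ decreases by $1$.
\item Let $\delta_{s+1}<\gamma_s$, $\beta_s=\delta_s$ and $Y_{s-1}=0$. Then $\alpha_s=\gamma_s>\delta_{s+1}\ge\beta_{s+1}$, so $X_s>0$. The paths pass through $\delta_s$ and $\alpha_s$ to $\beta_s$. The only changes are that $X_s$ decreases by $1$ and, if $s>1$, that $X_{s-1}$ increases by $1$.
\end{enumerate}
In each case the paths either both end in the row of $x$, or meet again and coincide from then on. Condition \eqref{eq:rule} is preserved, and so is $Y_j$ for large $j$. The uniqueness of the solution of \eqref{eq:rule} now gives (II).
\end{proof}

\subsection{The forced entries}

\begin{proof}[Proof of Theorem~\ref{thm:HG}]
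By Lemmas~\ref{lem:same} and~\ref{lem:local} and induction on $|\lambda|$, the bijection of Theorem~\ref{thm:bij} sends $T$ to a pair $(D,\HG(T))$. Since $\HG$ is injective, the sets $A_D+\N^{\lambda\setminus D}$ are disjoint.

Next we compute $A_D$. Since $\kappa\equiv0$, it vanishes on $D$. When the cell $(i,j)$ is about to be removed, the remaining part of $D$ is an excited diagram of the current shape. So that shape has $r=r(i,j)$ free cells on the diagonal of $(i,j)$, and $r(i-1,j)$ and $r(i,j-1)$ free cells on the two adjacent diagonals. Let $(i,j)\notin D$. The cell north of $x_r=(i-r+1,j-r+1)$ is free exactly when $r(i-1,j)=r$, and $\epsilon$ has the value $a_{i-r}$ on that cover. The cell west of $x_r$ is free exactly when $r(i,j-1)=r$, and there $\epsilon$ has the value $b_{j-r}$. Thus \eqref{eq:K} becomes \eqref{eq:AD}.

Finally let $a\equiv1$ and $b\equiv0$. Then $A_D$ is the indicator of
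\[
B(D)=\{(i,j)\in\lambda\setminus D:r(i-1,j)=r(i,j)\}.
\]
A free cell lies in $B(\mu)$ exactly when the first free cell of its diagonal has a free cell just north of it. This means that this first cell is $(k+1,\mu_k+1)$ for some $k\ge1$. Hence $B(\mu)=\Br(\mu)$.

Consider a move $(i,j)\to(i+1,j+1)$ on $D$, and let $r=r(i,j)$ before the move. The cell $(i,j)$ is removed in case (in), so $r(i-1,j)=r(i,j-1)=r$. It follows that
\[
r(i,j+1)=r(i+1,j)=r(i+1,j+1)=r+1.
\]
The move raises $r(i,j)$ to $r+1$ and changes no other value. So it replaces $(i+1,j+1)$ by $(i+1,j)$ in $B(D)$. Therefore $B(D)=\Br(D)$ for all $D$.
\end{proof}

\begin{example}
Let $\lm=33/1$, with $a_1=1$, $b_1=0$ and $b_2=1$. There are two excited diagrams, marked by bullets below. The tableaux $T_D$ and the arrays $A_D$ are
\[
\begin{pmatrix}\cdot&0&1\\0&1&2\end{pmatrix}\mapsto\begin{pmatrix}\bullet&0&1\\0&1&0\end{pmatrix},\qquad
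\begin{pmatrix}\cdot&0&1\\1&1&2\end{pmatrix}\mapsto\begin{pmatrix}0&0&1\\1&\bullet&0\end{pmatrix}.
\]
Hence
\[
\sum_{T\in\Tab_{a,b}(33/1)}q^{|T|}=\frac{q^4}{(1-q)(1-q^2)^2(1-q^3)^2}+\frac{q^5}{(1-q)(1-q^2)(1-q^3)^2(1-q^4)}.
\]
\end{example}

\section{Additivity of the Hillman--Grassl map}\label{sec:add}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Assume (b), and let $x$ be a corner whose diagonal has $r$ cells. For $s<r$ the numbers $X_s$ and $Y_s$ involve only cells of $\lambda$, and they do not change when $\varphi$ is added to both $\pi$ and $\pi'$. For $s\ge r$ we always have $\alpha_s=0$. Hence $\varphi'$ is the restriction of $\varphi$, and $(\pi+\varphi)'=\pi'+\varphi'$. Since $m(\pi)$ is linear in the pair $(\pi,\pi')$, we get $m(\pi+\varphi)=m(\pi)+m(\varphi)$. Lemma~\ref{lem:local} and induction give (a).

For $\varphi$ itself, the terms of $Y_r$ with $j<r$ vanish. So $m(\varphi)$ equals $\varphi(1,1)$, $f(i)-f(i-1)$ or $g(j)-g(j-1)$, according as the diagonal of $x$ starts at $(1,1)$, at $(i,1)$ with $i>1$, or at $(1,j)$ with $j>1$. This gives (c). These values can be chosen freely in $\N$, and $\HG$ is injective, so (c) implies (b).

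Assume (a), and put $A=\HG(\varphi)$. Then $\HG^{-1}(A+B)=\varphi+\HG^{-1}(B)$ for all $B\in\N^\lambda$. Fix a diagonal, and let $M(\cdot)$ be the largest path sum in Theorem~\ref{thm:lpp}. We obtain $M(A+B)=M(A)+M(B)$. Take for $B$ a large multiple of the indicator of one path. Then $M(A+B)-M(B)$ is the sum of $A$ along that path. So all paths have the same sum. Comparing two paths that differ in a single cell of the chosen diagonal gives (c).
\end{proof}

\section{Necessity of flatness}\label{sec:nec}

In this section we show that a pattern that is not flat produces a pole that no hook accounts for.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Theorem~\ref{thm:bij} gives $(a)\Rightarrow(b)$ for all finite heaps, and $(b)\Rightarrow(c)$ is clear. Suppose that $\epsilon$ is not flat on the skew Young diagram $P=\lm$. We show that (c) fails.

Among the blocks where flatness fails, choose one whose northwest cell $v$ is maximal. The filter $F=\{u\in\lambda:u\ge v\}$ is a translate of a Young diagram $\nu\supseteq(2,2)$. Put $Z=\z^F$, and let $V$ be the hypersurface $Z=1$ in the complex torus. The largest content in $F$ occurs only once. So $V$ is irreducible, and the only monomials equal to $1$ on $V$ are the powers of $Z$. Hook monomials are squarefree, while $z_{c(v)}^2$ divides $Z$. So no factor $1-\z^{H(u)}$ vanishes identically on $V$, and it suffices to show that $G_\epsilon$ has a pole along $V$.

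A filter of $\lambda$ is determined by its numbers of cells on the diagonals, and these numbers differ by at most $1$ on adjacent diagonals. Hence $F$ is the only nonempty filter whose monomial is a power of $Z$. Write $G_S$ for the series of the pattern restricted to a shape $S$, with $G_\emptyset=1$. Multiply \eqref{eq:chains} by $1-Z$ and restrict to $V$. Only the chains through $F$ survive, and cutting them at $F$ gives
\[
\bigl((1-Z)G_P\bigr)\big|_V=G_{P\setminus F}\big|_V\cdot\bigl((1-Z)G_F\bigr)\big|_V.
\]
We show that neither factor is identically zero. For a real vector $\xi=(\xi_c)$ and a set of cells $S$, write $\xi(S)=\sum_{u\in S}\xi_{c(u)}$.

\smallskip
\emph{The first factor.} Extend the boundary path of the partition $\lambda\setminus F$ along the two axes. Label its vertical edges $1$ and its horizontal edges $-1$. Let $\eta_c$ be the label of edge $c$ minus that of edge $c-1$. Then $\eta$ takes the value $2$ on every hook of $\lambda\setminus F$. The path runs up the west side of $F$ and then along its north side. Hence $\eta(F)=-2k$, where $k$ is the number of cells of $F$ on the diagonal of $v$.

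The vector $\xi_c=2k+|F|\eta_c$ thus satisfies $\xi(F)=0$ and is positive on the hooks of $\lambda\setminus F$. The indicator of a filter is a reverse plane partition, so its trace is a sum of hook vectors. Therefore $\xi$ is positive on all nonempty filters of $\lambda\setminus F$. At the point $z_c=e^{-\xi_c}$ of $V$, every term in the expansion \eqref{eq:chains} of $G_{P\setminus F}$ is positive.

\smallskip
\emph{The second factor.} The series $(1-Z)G_F$ counts the tableaux on $F$ with $T(v)=0$. Use coordinates in which $v=(1,1)$. The Hasse diagram of $\nu/(1)$ is a connected plane graph whose bounded faces are flat blocks. So there is an integer function $\varphi$ on $\nu/(1)$ with $\varphi(u')-\varphi(u)=\epsilon(u,u')$ on all its covers.

The conditions on $\pi=T-\varphi$ are that it increases weakly and that it satisfies lower bounds at $(1,2)$ and $(2,1)$. These two bounds differ by $g\in\{1,2\}$, because the block at $v$ is not flat. After adding a constant to $\varphi$, and transposing if necessary, they read $\pi(2,1)\ge0$ and $\pi(1,2)\ge g$. Thus
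\[
\z^{-\tr\varphi}(1-Z)G_F=W-\sum_{j=0}^{g-1}W_j,
\]
where $W$ is the series of $\RPP(\nu/(1))$ and $W_j$ is its part with $\pi(1,2)=j$. By \eqref{eq:flatformula} for the straight shape $\nu$, we have $W=(1-Z)/\prod_{u\in\nu}(1-\z^{H(u)})$. This vanishes on $V$.

Put $z_c=e^{-\tau\xi_c}$, with $\xi$ generic subject to $\xi(F)=0$, and let $\tau\to0$. Let $n=|\nu|-2$, and let $h_{ij}$ be the value of $\xi$ on the hook of $(i,j)$ in $\nu$. The series $W_0$ counts $\RPP(\nu/(2))$. The excited diagrams of this shape are the pairs $\{(i,i),(j,j+1)\}\subseteq\nu$ with $i\le j$. So \eqref{eq:flatformula} gives
\[
W_0=\frac{S(\xi)}{\prod_{(i,j)\in\nu}h_{ij}}\,\tau^{-n}+O(\tau^{1-n}),\qquad
S(\xi)=\sum_{(j,j+1)\in\nu}h_{j,j+1}\sum_{i=1}^jh_{ii}.
\]
The difference $W_0-W_1/z_{c(1,2)}$ counts the members of $\RPP(\nu/(2))$ that have a zero outside the first column. It is a sum of terms of \eqref{eq:chains} with the factor for the smallest entry omitted, so it is $O(\tau^{1-n})$. Thus $W_1$ and $W_0$ have the same coefficient of $\tau^{-n}$.

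It remains to see that the polynomial $S$ is not identically zero on the hyperplane $\xi(F)=0$. By Section~\ref{sec:hooks} we can write $h_{ij}=\rho_i-\sigma_j$, where the numbers $\rho_i$ and $\sigma_j$ are attached to the boundary edges of $\nu$ and can be prescribed freely. Take $\rho_1=1$, $\rho_2=-1$, and all the others $0$. Then $\xi(F)=\sum_ih_{ii}=0$ and $S(\xi)=1$.
\end{proof}

\section{Hook formulas for cylindric skew shapes}\label{sec:cyl}

In this section $\lambda$ is a cylindric diagram and $N=d+\ell$. Lemma~\ref{lem:step} still applies, but the removal order is infinite and we must control the last term of \eqref{eq:iter}. We remove cells in rounds. Each round takes the last cell of each of the $N$ diagonals, so that $\lambda^{(jN)}$ is the translate of $\lambda$ by $(-j,-j)$. Write $\hgt(v)$ for the sum of the coordinates of $v\in\Z^I$. Thus $\hgt H(u)=h(u)$.

\begin{lemma}\label{lem:growth}
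Let $\pi$ be a finitely supported reverse plane partition on $\lambda^{(jN)}$, with $\tr\pi=(\tau_c)$. Then
\[
\hgt(w_{jN}\tr\pi)\ \ge\ |\pi|+j\sum_{c\bmod N}|\tau_c-\tau_{c+1}|.
\]
\end{lemma}

\begin{proof}
Work with the periodic preimage in $\Z^2$, and give edge $c$ of $\lambda$ the label $c$. As cells are removed, let the label of a vertical edge stay with its row, and that of a horizontal edge with its column. Removing a corner of content $c$ swaps the labels of edges $c-1$ and $c$. By induction on $k$, the number $\hgt(w_ke_c)$ is the label of edge $c$ of $\lambda^{(k)}$ minus that of edge $c-1$.

After $j$ rounds, write the label of edge $c$ as $c+g_c$, where $g$ is $N$-periodic. Every row and column has lost at least $j$ cells. So $g_c\ge j$ for vertical edges and $g_c\le-j$ for horizontal edges. Summation by parts gives
\[
\hgt(w_{jN}\tr\pi)=|\pi|+\sum_{c\bmod N}g_c(\tau_c-\tau_{c+1}).
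\]
If edge $c$ is vertical, each cell of diagonal $c+1$ lies just north of a cell of diagonal $c$, so $\tau_c\ge\tau_{c+1}$. If it is horizontal, each cell of diagonal $c$ lies just west of a cell of diagonal $c+1$, so $\tau_c\le\tau_{c+1}$. The inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
\emph{Standard tableaux.} Let $n=|\lm|\ge1$. Take $\epsilon\equiv0$ and run $j$ rounds. A sequence of cases is determined by the set $C$ of cells removed in case (out), and it leaves a shape $P_C$ with $n-|C|$ cells. By Lemma~\ref{lem:step} and \eqref{eq:iter}, there are integers $k_C$ such that
\[
\sum_{T\in\RPP(\lm)}q^{|T|}=\sum_C\frac{q^{k_C}}{\prod_{u\in C}(1-q^{h(u)})}\sum_{\pi\in\RPP(P_C)}q^{\hgt(w_{jN}\tr\pi)}.
\]
The sum over $C$ is finite. For a filter $F$ of $P_C$, put $\theta(F)=\hgt(w_{jN}\tr\mathbf 1_F)$. By Lemma~\ref{lem:growth} we have $\theta(F)\ge|F|$, and $\theta(F)\ge2j+1$ if $|F|=1$. Expand both sides by \eqref{eq:chains}, multiply by $(1-q)^n$, and let $q\to1$. This gives
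\begin{equation}\label{eq:rounds}
\frac{f^{\lm}}{n!}=\sum_C\Theta_C\prod_{u\in C}\frac1{h(u)},\qquad
\Theta_C=\sum_{F_1\subset\dots\subset F_{n-|C|}}\ \prod_i\frac1{\theta(F_i)},
\end{equation}
where the last sum is over the chains of filters of $P_C$ with $|F_i|=i$.

If $|C|=n$, then $\Theta_C=1$. By Lemma~\ref{lem:exc}, these sets $C$ are the complements of the excited diagrams that contain $\lambda^{(jN)}$. Every excited diagram does so once $j$ is large.

If $|C|<n$, there are at most $(n-|C|)!$ chains, and each has $\prod_i\theta(F_i)\ge(2j+1)(n-|C|)!$. So $0\le\Theta_C\le1/(2j+1)$. A cell removed in round $i$ has hook length at least $i$. The sum of $1/h(u)$ over all removed cells is therefore at most $N(1+\log j)$. Hence the terms of \eqref{eq:rounds} with $|C|<n$ add up to at most
\[
\frac1{2j+1}\sum_{s=0}^{n-1}\bigl(N(1+\log j)\bigr)^s.
\]
This tends to $0$ as $j\to\infty$, which proves \eqref{eq:nhlf}.

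\smallskip
\emph{Semistandard tableaux.} Let $d,\ell\ge2$. The covers in the cylinder are then exactly the horizontal and the vertical unit steps, and no cover is of both kinds. The semistandard pattern is flat with $\kappa\equiv0$, so all $A(u)$ are nonnegative. We claim that for each $T$ the shape of $T^{(k)}$ is eventually empty.

Suppose not. Case (out) occurs at most $n$ times. After its last occurrence, the number $r_c$ of free cells of each color $c$ stays constant. Removing a cell of color $c$ in case (in) requires $r_{c-1}=r_c=r_{c+1}$. So all $r_c$ are equal, and they are positive. At a vertical boundary edge $c$, column strictness then gives $\tau_c>\tau_{c+1}$ for the trace of $T^{(jN)}$. By \eqref{eq:iter} and Lemma~\ref{lem:growth}, we get $|T|\ge j$ for all large $j$, which is impossible.

By Lemma~\ref{lem:exc}, the sequences of cases that reach an empty shape correspond to the excited diagrams. So $T\mapsto(D,A)$ is a bijection onto the pairs with $A\in A_D+\N^{\lambda\setminus D}$, and $|T|=\sum_uA(u)h(u)$. As in the proof of Theorem~\ref{thm:HG}, equation \eqref{eq:K} shows that $A_D$ is the indicator of $\Br(D)$. This proves \eqref{eq:qnhlf}.
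\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Minimal tableaux}
For the semistandard pattern on a Young diagram we have $T_D=\HG^{-1}(\mathbf 1_{\Br(D)})$. By \cite{MPaPa}, these are the minimal skew SSYT. Theorem~\ref{thm:bij} thus defines minimal tableaux for every flat pattern on every finite heap. We do not have a description of them by inequalities, such as the one given in \cite{MPaPa} for the semistandard case.

\subsection{Limits of the converse}
The implication $(c)\Rightarrow(a)$ of Theorem~\ref{thm:flat} does not extend to all heaps. The shifted shape $(3,2,1)/(1)$ contains a diamond, but each of its six nonempty filters has the monomial of a hook. By \eqref{eq:chains}, every pattern on it satisfies (c). We leave open the classification for other $d$-complete posets, and also the classification after all $z_c$ are set equal to $q$.

\end{document}
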